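\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cvd}{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large Marginally Trapped Surfaces and Tubes of Every Genus\\ in FLRW and General Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a closed embedded marginally trapped surface of genus $g_0$ in an arbitrary spacetime, and suppose that the Raychaudhuri term $|\chi|^2+\Ric(\ell,\ell)$ does not vanish identically on it. We prove that every neighbourhood of $\Sigma$ contains embedded marginally trapped surfaces and tubes of every genus $g\geq 2g_0$. As a consequence, an FLRW spacetime that contains one closed marginally trapped surface contains embedded ones of every genus, with the possible exception of de Sitter space in its hyperbolic slicing. The expansion rate need not be small, and the slices may be flat or hyperbolic. Under the strict null energy condition the surfaces can be placed in Cauchy hypersurfaces $C^1$-close to a slice. We also determine the closed FLRW spacetimes in which such a surface can meet both an expanding and a collapsing region.
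\end{abstract}

\noindent{\it\footnotesize Key words}. {\footnotesize Marginally trapped surface/tube, FLRW spacetime, genus, Penrose limit, catenoid.}

\section{Introduction}

Trapped surfaces entered General Relativity with Penrose's singularity theorem \cite{Pe}. Their borderline case, the marginally trapped surfaces, and the tubes foliated by these, are now the usual quasi-local models of horizons.

Here a spacelike surface is {\em marginally trapped} if its mean curvature vector is null and nowhere zero. Thus one null expansion vanishes and the other has a strict sign. This is more restrictive than being marginally {\em outer} trapped, where the second expansion is free. A {\em marginally trapped tube of genus $g$} is an embedded hypersurface foliated by closed marginally trapped surfaces of genus $g$. Closed surfaces are compact and without boundary, and they are connected unless we say otherwise.

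The known examples of higher genus in an FLRW spacetime $I\times_fM^3$ come from constant mean curvature (CMC) surfaces in the slices. Flores, Haesen and Ortega \cite{FHO} applied this correspondence to the surfaces of Butscher and Pacard \cite{BP}. Their higher genus surfaces and tubes require $M^3=\mathbb S^3$ and $|f'|$ small. Mars, Rossdeutscher, Simon and Steinbauer \cite{MRSS} used the CMC families of \cite{HHT} to obtain tubes in de Sitter space, for large genus and in a bounded range of times around the bounce. When $M^3$ is $\R^3$ or $\mathbb H^3$, Alexandrov's theorem \cite{Al} leaves only spheres among closed embedded surfaces in the slices. Tori have been studied in closed FLRW spacetimes \cite{MX} and in a constant density star \cite{K+}, and marginally outer trapped tori have been found numerically in the Kruskal spacetime \cite{S+}. All these constructions depend on symmetries of the spacetime.

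Our aim is to remove the restrictions on the genus, the expansion rate and the spatial curvature, and then the symmetry itself. We do so by letting the surface leave the slice.
\begin{enumerate}
\item Section \ref{s2} treats small deformations. A closed embedded marginally trapped surface on which $W=|\chi|^2+\Ric(\ell,\ell)$ is not identically zero lies in a marginally trapped tube (Proposition \ref{tube}).
\item Section \ref{s3} gives a method for adding handles. The main new step draws a marginally trapped surface out along one of its null geodesics, to any length, while the mean curvature vector stays null (Proposition \ref{spike}). Joining such spikes by catenoids gives the main result, Theorem \ref{main}: every neighbourhood of a surface of genus $g_0$ with $W\not\equiv0$ contains marginally trapped surfaces and tubes of every genus $g\ge2g_0$. No field equation or energy condition is assumed.
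\item Section \ref{s4} deals with FLRW spacetimes. We give a necessary and sufficient condition for existence in every genus (Theorem \ref{flrw}) and produce acausal examples (Theorem \ref{cauchy}). A torus crossing expanding and collapsing regions was built in \cite{FHO} for a specially chosen $f$. We find all closed FLRW spacetimes in which this can happen, for each positive genus (Corollary \ref{cross}).
\end{enumerate}

Several ingredients come from earlier work. Sliding a surface along its null normal congruence until the expansion vanishes is the idea behind the local representation formulas of \cite{AG,AC}. Thin tendrils along null geodesics were used by Eardley \cite{Ea} and Ben-Dov \cite{BD} for outer trapped surfaces, with no condition on the second expansion. Joining tangent surfaces by catenoids follows the CMC constructions of Kapouleas \cite{Ka} and Mazzeo, Pacard and Pollack \cite{MPP}, and our linear theory on the catenoid is adapted from \cite{MPP}.

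\section{Marginally trapped surfaces and tubes near a given surface}\label{s2}

Spacetimes $(\mathcal M,\langle\,,\rangle)$ are smooth, four-dimensional, oriented and time-oriented. The mean curvature vector $\vec H$ of a spacelike surface is the trace of $(\nabla_XY)^\perp$. For a future null normal $\ell$ we put $\chi(X,Y)=\langle\nabla_X\ell,Y\rangle$ and
\[
\theta=\mathrm{tr}\,\chi=-\langle\vec H,\ell\rangle,\qquad W=|\chi|^2+\Ric(\ell,\ell).
\]
After reversing the time orientation if necessary, a marginally trapped surface satisfies $\vec H=h\ell$ with $h<0$. We always make this choice. It means that $\theta=0$ and that the expansion along the other null normal $\underline\ell$ is negative. The second condition is open in the $C^2$ topology. With $\langle\ell,\underline\ell\rangle=-1$, the first variation of $\theta$ at such a surface is \cite[Lemma 3.1]{AMS}
\begin{equation}\label{var}
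\delta_{\psi\underline\ell+\varphi\ell}\,\theta=\mathcal L\psi-W\varphi,\qquad \mathcal L=\Delta+\hbox{lower order terms}.
\end{equation}
No derivative of $\varphi$ appears. Hence errors can be corrected pointwise where $W\ne0$.

\begin{lemma}\label{corr}
Let $A$ be a marginally trapped surface on which $W$ has no zeros, and let immersions $X_j$ converge smoothly to $A$. On any relatively compact open subset of $A$ there are, for large $j$, functions $\varphi_j\to0$ in $C^\infty$ such that $\exp_{X_j}(\varphi_j\ell_j)$ is marginally trapped. Moreover, $\varphi_j=0$ wherever $X_j$ already has $\theta=0$.
\end{lemma}
{\it Proof.} Let $\theta_j(p,v)$ be the expansion at affine parameter $v$ of the null hypersurface generated by $\ell_j$. The section $v=\varphi(p)$ has expansion $\theta_j(p,\varphi(p))$. In the limit, $\theta(p,0)=0$ and $\partial_v\theta(p,0)=-W(p)\ne0$ by the Raychaudhuri equation. The implicit function theorem gives a unique small root $\varphi_j(p)$, and $\varphi_j\to0$ smoothly. The other expansion remains negative. \cvd

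In particular, suppose that marginally trapped surfaces converge smoothly to $A$ on an annulus where $W\neq0$. We can interpolate between them and $A$ with a cutoff function and apply the lemma. The result is marginally trapped, and agrees with the given surfaces on one side of the annulus and with $A$ on the other. We call this {\em patching}.

\begin{proposition}\label{tube}
Let $\Sigma$ be a closed embedded marginally trapped surface and $D\subset\Sigma$ a closed disc on which $W\neq0$. Then $\Sigma$ is the leaf $\Sigma_0$ of a marginally trapped tube $\{\Sigma_\mu\}_{|\mu|<\mu_0}$. The variation field $\psi\underline\ell+\varphi\ell$ at $\mu=0$ can be chosen so that $\psi(p_0)=0$ and $d\psi(p_0)\neq0$ at some $p_0\in D$.
\end{proposition}
{\it Proof.} By unique continuation \cite{Ar}, no nonzero element of $\ker\mathcal L^*$ vanishes on $D$. So there is a finite-dimensional space $E$ of smooth functions supported in the interior of $D$ such that
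\begin{equation}\label{onto}
\mathcal L(C^{2,1/2}(\Sigma))+WE=C^{0,1/2}(\Sigma).
\end{equation}
In particular $\mathcal L\psi=W\varphi$ has a smooth solution with $\varphi\in1+E$. We may change $\psi$ freely on compact subsets of $\{W\neq0\}$, provided that we redefine $\varphi=\mathcal L\psi/W$ there. We do this three times.

First change $\psi$ inside $D$ so that it takes both signs there. Next add a small generic multiple of a cutoff function equal to $1$ near $D$. By Sard's theorem, $0$ is now a regular value of $\psi$ on a neighbourhood $N$ of $D$, and still $\varphi>0$ outside $D$. Finally, take $\kappa\geq0$ supported in $N$ with $\kappa=1$ on $D$, and replace $\psi$ by $\psi\exp(c\kappa W\psi)$. The zero set of $\psi$ and the values of $d\psi$ on it do not change. On that set, $\varphi$ increases by $2c\kappa|\nabla\psi|^2$. So for large $c$ the functions $\psi$ and $\varphi$ have no common zero.

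Consider the map sending $(\tilde\psi,\mu,e)\in C^{2,1/2}(\Sigma)\times\R\times E$ to the expansion of the surface $\exp(\tilde\psi\underline\ell+(\mu\varphi+e)\ell)$. By (\ref{var}) and (\ref{onto}) it is a submersion at the origin, and $(\psi,1,0)$ lies in the kernel of its differential. So its zero set contains a curve with this tangent vector. By elliptic regularity, this is a smooth family of smooth surfaces $\Sigma_\mu$, and they are marginally trapped for small $\mu$. The variation field is normal and nowhere zero, so they foliate an embedded hypersurface. \cvd

\section{Marginally trapped surfaces of higher genus: a constructive method}\label{s3}

The idea is to take two nearby leaves of the tube of Proposition \ref{tube}. They are disjoint, but their null hypersurfaces cross. We draw both leaves out along null geodesics until they touch at $n$ crossing points, and we replace each contact by a catenoid.

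\subsection{Spikes along null geodesics}

Let $p$ be a point of a marginally trapped surface and $\gamma$ the geodesic with $\gamma'(0)=\ell(p)$. In a parallel orthonormal pair $e_1,e_2$ orthogonal to $\gamma'$, let $R_{ij}(v)=\langle R(e_i,\gamma')\gamma',e_j\rangle$, so that $\mathrm{tr}R=\Ric(\gamma',\gamma')$. Let $R^\circ$ be its trace-free part, and define
\begin{equation}\label{sigma}
\sigma(v)=\chi(p)-\int_0^vR^\circ,\qquad W_\gamma(v)=|\sigma(v)|^2+\mathrm{tr}R(v).
\end{equation}
The matrix $\sigma$ is trace-free. The function $W_\gamma$ does not depend on $e_1,e_2$, and $W_\gamma(0)=W(p)$.

\begin{proposition}\label{spike}
Let $D$ be a closed embedded marginally trapped disc and $p$ an interior point with $W(p)\neq0$. Suppose that $\gamma:[0,L]\to\mathcal M$ is embedded and meets $D$ only at $p$. Let $\Pi$ be any spacelike plane at $P=\gamma(L)$ orthogonal to $\gamma'(L)$. For small $m>0$ there are embedded marginally trapped discs $D_m$, obtained by modifying $D$ in a given neighbourhood of $p$, with the following properties as $m\to0$.
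\begin{itemize}
\item[(a)] $D_m\to D\cup\gamma$ in the Hausdorff sense, and $D_m\to D$ smoothly away from $\gamma$.
\item[(b)] $P\in D_m$ and $T_PD_m=\Pi$. One can normalize $\ell(P)=\gamma'(L)$, and then $W(P)\to W_\gamma(L)$.
\item[(c)] Let $z$ be smooth near $P$, with $z(P)=0$, $dz(\Pi)=0$ and $dz(\gamma'(L))<0$. There is a neighbourhood $B$ of $P$ such that, for small $m$, the function $z$ is positive on $D_m\cap B\setminus\{P\}$ and has a nondegenerate minimum on $D_m$ at $P$.
\end{itemize}
\end{proposition}
{\it Proof. Step 1: the equation.} Choose $e_1,e_2$ to span $\Pi$ at $P$. Let $e_u$ be the parallel null field orthogonal to them with $\langle e_u,\gamma'\rangle=-1$. In the Fermi coordinates $(u,v,x)\mapsto\exp_{\gamma(v)}(ue_u+x^ie_i)$ the metric is \cite[(5.13)]{BFW}
\begin{equation}\label{fermi}
-2\,du\,dv+|dx|^2+O(u^2+|x|^2).
\end{equation}
The coefficient of $dv^2$ is $-Q+O(u^2+|u||x|+|x|^3)$, where $Q=R_{ij}(v)x^ix^j$. The Christoffel symbols $\Gamma$ are $O(|u|+|x|)$.

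Consider a graph $X(x)=(U(x),V(x),x)$ with induced metric $\bar g_{ij}$. Its conormals $\omega^u=du-U_kdx^k$ and $\omega^v=dv-V_kdx^k$ give
\[
A^u:=\omega^u(\vec H)=\bar g^{ij}\big(U_{ij}+\omega^u(\Gamma(X_i,X_j))\big),\qquad
A^v:=\omega^v(\vec H)=\bar g^{ij}\big(V_{ij}+\omega^v(\Gamma(X_i,X_j))\big).
\]
Write $e_{uu},e_{uv},e_{vv}$ for the inner products of the conormals, and put
\[
\delta=e_{uv}^2-e_{uu}e_{vv},\qquad b=e_{uu}/(\sqrt\delta-e_{uv}).
\]
The covector $\omega^u+b\omega^v$ is null. If $-\ell$ is its dual vector, then $\omega^v(\ell)=\sqrt\delta>0$, and the expansion along $\ell$ is $\Theta(U,V)=A^u+bA^v$. So we must achieve
\[
\Theta(U,V)=0,\qquad A^v<0.
\]
Near $p$, the disc $D$ is a graph $(U_0,V_0)$ with $U_0=\frac12\sigma(0)(x,x)+O(|x|^3)$, $V_0(0)=0$ and $\Delta V_0(0)=h(p)<0$.

The value of $\Theta$ is unchanged if we replace $(u,x)$ by $(\lambda^2u,\lambda x)$ and divide the metric by $\lambda^2$. By (\ref{fermi}), the rescaled metric is smooth in $\lambda$ up to $\lambda=0$. There it is the plane wave $-2du\,dv+|dx|^2-Q\,dv^2$, the Penrose limit along $\gamma$. Thus $\Theta$ is a smooth function of $\lambda$ and of the rescaled $2$-jets, as long as these are bounded and $\lambda$ and the rescaled $\nabla V$ are small.

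For the plane wave, the only nonzero Christoffel symbols are $\Gamma^u_{vi}=\Gamma^i_{vv}=R_{ij}x^j$ and $\Gamma^u_{vv}=\frac12\partial_vQ$. Moreover
\[
\bar g^{ij}=\delta_{ij}+U_iV_j+U_jV_i+O(|\nabla V|^2),\qquad b=\tfrac12(Q+|\nabla U|^2)+O(|\nabla V|).
\]
In the rescaled variables we therefore have
\begin{equation}\label{theta}
\Theta=\Delta U+2U_iV_jU_{ij}+2R_{ij}x^iV_j+\tfrac12(Q+|\nabla U|^2)\Delta V+O\big(\lambda+|\nabla V|^2+|\nabla V||\nabla^2V|\big).
\end{equation}
In particular, $\Theta-\Delta U$ vanishes identically in the jet of $U$ when $\lambda$, $\nabla V$ and $\nabla^2V$ vanish.

\smallskip
{\it Step 2: an approximate solution.} We use four parameters, chosen in this order: $\Lambda$ large, $r_0$ small, $K\geq1$ large and $m$ small. Constants $C$ do not depend on them. For $|x|\le3r_0$ put
\[
\rho=\exp\Big(-\frac{e^{KL}-1}{m}\Big),\qquad r=\sqrt{|x|^2+\rho^2},\qquad \tau=-\log r,
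\]
\[
s=\frac1K\log(1+m\tau),\qquad a=\frac{ds}{d\tau}=\frac mKe^{-Ks}.
\]
Then $0<s\le L$, $s(0)=L$, $da/d\tau=-Ka^2$ and $Ka\le m$. Also
\begin{equation}\label{laps}
\nabla s=-\frac{ax}{r^2},\qquad \Delta s=-\frac{2a\rho^2+Ka^2|x|^2}{r^4}\le-\frac{Ka^2}{r^2}.
\end{equation}
For $j\geq1$ we have $r^j|\nabla^js|\le C_ja$ and $r^j|\nabla^ja|\le C_jma$. Let $\kappa$ be a cutoff function equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. Define
\[
V=V_0-\kappa(x/\rho)\,x\cdot\nabla V_0(0)+s,\qquad
U_*=U_0+\tfrac12\big(\sigma(s)-\sigma(0)\big)(x,x)+\tfrac14aW_\gamma(s)|x|^2 .
\]
The function $V$ will not be changed again. It satisfies $V(0)=L$ and $\nabla V(0)=0$.

Let $\|\phi\|_{j,x}$ be the $C^{j,1/2}$ norm of $y\mapsto\phi(x+r(x)y)$ on $|y|\le1/4$. Near a point $x$ we use (\ref{theta}) with $\lambda=r(x)$. The rescaled jets of $U_*$ are bounded, and the rescaled derivatives of $V$ are $O(m+r)$. Work modulo terms whose norm $\|\cdot\|_{0,x}$ is $O(m^2+m\rho^2/r^2+r)$. The fourth term of (\ref{theta}) is negligible by (\ref{laps}). Since $\sigma^2=\frac12|\sigma|^2\,\mathrm{Id}$, the first three terms are
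\[
-\frac{2a\,\sigma'(x,x)}{r^2}+aW_\gamma,\qquad -\frac{a|\sigma|^2|x|^2}{r^2},\qquad -\frac{2aR^\circ(x,x)}{r^2}-\frac{a\,\mathrm{tr}R\,|x|^2}{r^2}.
\]
By (\ref{sigma}) their sum is $aW_\gamma\rho^2/r^2$, which is negligible too.

There is a second bound. The rescaled jets of $(U_*,V)$ and $(U_0,V_0)$ differ by $O(s+m)=O(m(1+\tau))$, and $\Theta(U_0,V_0)=0$. So $\Theta(U_*,V)=O(m(1+\tau))$. Since $\min\{r,m(1+\tau)\}\le Cm^{1/2}r^{1/4}$, the two bounds give
\begin{equation}\label{err}
\|\Theta(U_*,V)\|_{0,x}\le C\mathcal E(r),\qquad \mathcal E(r)=m^2+m\rho^2/r^2+m^{1/2}r^{1/4}.
\end{equation}
Both $\sup_{[\rho,1]}\mathcal E$ and $\int_\rho^1\mathcal E\,dr/r$ tend to zero with $m$, because $m\log(1/\rho)$ is constant.

\smallskip
{\it Step 3: solving $\Theta=0$.} For $\phi$ supported in $|x|\le2r_0$, let
\[
\mathcal G\phi(x)=\frac1{2\pi}\int\Big(\log\frac{|x-y|}{|y|}+\frac{x\cdot y}{|y|^2}\Big)\phi(y)\,dy .
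\]
Then $\Delta\mathcal G\phi=\phi$, and $\mathcal G\phi$ vanishes at $0$ together with its gradient. Write $r=r(x)$. For $|y|\ge2r$ the kernel is $O(r^2/|y|^2)$. On $|y|\le2r$, the integral of its absolute value against $(r/|y|)^{1/2}$ is $O(r^2)$. Hence a bound $|\phi(y)|\le e(r(y))$, with $e=0$ outside $[\rho,3r_0]$, implies
\[
|\mathcal G\phi(x)|\le Cr^2\Big(\int_r^{3r_0}e(\varrho)\frac{d\varrho}{\varrho}+\sup_{\varrho\le3r}\,(\varrho/r)^{1/2}e(\varrho)\Big).
\]
Suppose $\Lambda m\le1/4$ and put $\|w\|=\sup_{|x|\le2r_0}r^{\Lambda m-2}\|w\|_{2,x}$. The last inequality and the interior Schauder estimates give
\begin{align}
\|\phi\|_{0,x}\le\mathcal E(r)\ \hbox{ for all }x&\quad\Longrightarrow\quad\|\mathcal G\phi\|=o(1)\ \hbox{ as }m\to0,\label{G1}\\
\|\phi\|_{0,x}\le(m+r)r^{-\Lambda m}\ \hbox{ for all }x&\quad\Longrightarrow\quad\|\mathcal G\phi\|\le C(\Lambda^{-1}+r_0+m).\label{G2}
\end{align}
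The number $\rho^{\Lambda m}$ does not depend on $m$. On the ball $\|w\|\le\rho^{\Lambda m}$ we have $r^{-2}\|w\|_{2,x}\le1$. Let $N(w)=\Theta(U_*+w,V)-\Delta w$. By the remark after (\ref{theta}), on this ball
\[
\|N(w)-N(w')\|_{0,x}\le C(m+r)r^{-\Lambda m}\|w-w'\|.
\]
Take a cutoff function $\zeta$ at scale $r_0$, equal to $1$ for $|x|\le r_0$ and supported in $|x|\le2r_0$. By (\ref{G2}), the map $w\mapsto-\mathcal G(\zeta N(w))$ has Lipschitz constant at most $1/2$ if $\Lambda$ is large and $r_0,m$ are small. By (\ref{err}) and (\ref{G1}), its value at $0$ tends to zero with $m$. So it has a fixed point $w$, and $\sup r^{-2}\|w\|_{2,x}\to0$.

The function $U=U_*+w$ solves $\Theta(U,V)=0$ on $|x|\le r_0$. This equation is quasilinear and elliptic in $U$. Hence $U$ is smooth, and $(U,V)\to(U_0,V_0)$ smoothly on compact subsets of $0<|x|<r_0$.

\smallskip
{\it Step 4: the sign of $A^v$.} We return to the unscaled variables. Since $\rho$ is exponentially small and $a\geq me^{-KL}/K$, the cutoff term in $V$ has Hessian $o(a^2/r^2)$. Therefore
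\[
|U|+r|\nabla U|\le Cr^2,\qquad|\nabla V|\le C(1+a/r),\qquad|\nabla^2V|\le C(1+a/r^2),
\]
and (\ref{laps}) gives $\Delta V\le\Delta V_0-(K-1)a^2/r^2$. By (\ref{fermi}), $\bar g^{ij}=\delta_{ij}+O(r+a)$ and $\omega^v(\Gamma(X_i,X_j))=O(r(1+a/r)^3)$. It follows that
\[
A^v\le h(p)+Cr+C\,\frac ar-(K-1-C)\frac{a^2}{r^2}.
\]
The right-hand side is negative if $r_0$ is small and $K$ is large. So the graph is marginally trapped.

\smallskip
{\it Step 5: conclusion.} For small $r_0$ we have $W\neq0$ on the part $|x|\le r_0$ of $D$. Patch the graph to $D$ across $r_0/4<|x|<r_0/2$. The modified part is still a graph over $x$, so we obtain an embedded disc $D_m$ satisfying (a). At $x=0$ we have $U=0$, $V=L$, $\nabla U=\nabla V=0$ and $\chi=\nabla^2U=\sigma(L)+o(1)$. This proves (b).

For (c), consider the points with $V\ge L/2$. There $s\geq L/4$, so $r\le e^{-c/m}$, where $c>0$ denotes constants independent of $m$. Also $L-s\ge cm\log(r/\rho)$. Put $d=L-V$. If $|x|\le\rho/2$, then $V-s=O(|x|^2)$, and so $d\ge(cm/\rho^2-C)|x|^2$. If $|x|\ge\rho/2$, then $d\ge cm-C|x|$. In both cases $|x|^2\le o(1)d$. Moreover $|U|\le C|x|^2$, because $\nabla^2U$ is bounded. Taylor's formula gives
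\[
z=-dz(\gamma'(L))\,d+O\big(|U|+|x|^2+d|x|+d^2\big).
\]
Hence $z\ge cd\ge|x|^2$ on the part of $D_m$ in a fixed neighbourhood of $P$, once $m$ is small. \cvd

\subsection{Catenoidal necks}

Let $D_+$ and $D_-$ be embedded marginally trapped discs that meet only at an interior point $P$. We say that they have an {\em opposite contact} if there are coordinates $(t,z,x)\in\R\times\R\times\R^2$, centred and orthonormal at $P$, in which $D_\pm$ are graphs $(t,z)=q_\pm(x)=(t_\pm(x),z_\pm(x))$ with
\begin{equation}\label{contact}
q_\pm=O(|x|^2),\qquad\ell_\pm(P)=\partial_t\mp\partial_z,\qquad z_+-z_-\ge c|x|^2\quad(c>0).
\end{equation}

\begin{proposition}\label{neck}
Suppose that $D_\pm$ have an opposite contact at $P$ and that $W(P)\neq0$ on both. For small $\eps>0$ there are embedded marginally trapped annuli, equal to $D_+\cup D_-$ outside a given neighbourhood of $P$. As $\eps\to0$ they converge to $D_+\cup D_-$ in the Hausdorff sense, and smoothly away from $P$. In a fixed neighbourhood of $P$ they are graphs of $t$ over embedded surfaces in $(z,x)$-space. If $t_\pm\equiv0$, then the Lipschitz constant of $t$ there, with respect to the Euclidean distance in $(z,x)$, tends to zero.
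\end{proposition}
{\it Proof.} On the cylinder $\R\times\mathbb S^1\ni(s,\vartheta)$, put $r=\eps\cosh s$ and $x=re^{i\vartheta}$. The catenoid $\mathcal C=(0,\eps s,x)$ has unit normal $\nu=(0,-\tanh s,e^{i\vartheta}/\cosh s)$. Let $\beta(s)\in[0,1]$ be smooth, equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$. Normalize null normals by $dt(\ell)=1$, and write $\vec H=h_\pm\ell_\pm$ on $D_\pm$. For $r\le3r_0$, with $r_0$ small, define
\[
X^0=\mathcal C+\big(\beta q_+(x)+(1-\beta)q_-(x),0\big),\qquad h=\beta h_+(x)+(1-\beta)h_-(x)<0.
\]
We look for $X=X^0+w_1\partial_t+w_2\nu$ with $\vec H=h\ell$, where $\ell$ is the null normal close to $\partial_t+\nu$. Prescribing $h$ takes care of the sign of the second expansion. Let $F(w)$ be $r^2$ times the pair of components of $\vec H-h\ell$ along $\partial_t$ and $\nu$, computed with the flat metric of the coordinates. For $X$ close to $\mathcal C$, the equation is equivalent to $F(w)=0$.

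Let $\|\cdot\|_{j,s}$ be the $C^{j,1/2}$ norm on $[s-1,s+1]\times\mathbb S^1$. Dilate this piece by $1/r(s)$. The dilated pieces of $\mathcal C$ form a precompact family. After dilation, the deviation of the metric from the flat one, the difference $X^0-\mathcal C$ and the function $h$ are all $O(r)$. When these three data vanish, the linearization of $F$ is the Jacobi operator of the catenoid in Minkowski space,
\[
Jw=\big((\partial_s^2+\partial_\vartheta^2)w_1,\ (\partial_s^2+\partial_\vartheta^2+2\cosh^{-2}s)w_2\big).
\]
Put $\|w\|_j=\sup_sr^{-3/2}\|w\|_{j,s}$. If $\|w\|_2,\|w'\|_2\le1$, the dilated perturbations are $O(r^{1/2})$. Therefore
\begin{equation}\label{nl}
\|F(w)-F(w')-J(w-w')\|_0\le Cr_0^{1/2}\|w-w'\|_2 ,
\end{equation}
where the norms are taken over $r\le r_0$.

Next we estimate $F(0)$. For $|s|\le2$ it is $O(r^2)=O(\eps r)$. For $|s|\ge2$, the surface $X^0$ is the graph of $q_\pm+(0,\eps s)$ over $x$. The dilated vector $\vec H-h\ell$ is then a smooth function $\Phi(A,B)$. Here $A=O(r)$ consists of the three data above, and $B=O(\eps|s|/r)$ is the jet of the dilated height $\eps s$. We have $\Phi(A,0)=0$ because $D_\pm$ solves the equation. We have $\Phi(0,B)=\Phi(0,0)=0$ because catenoids and planes are minimal. So $\Phi(A,B)=O(|A||B|)$. Thus $\|F(0)\|_{0,s}\le C\eps r(1+|s|)$ everywhere, and
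\begin{equation}\label{err2}
\|F(0)\|_0\le C\eps^{1/2}.
\end{equation}

On compactly supported data $\phi$, the operator $J$ has a right inverse $\mathcal G$ with $\|\mathcal G\phi\|_2\le C\|\phi\|_0$, uniformly in $\eps$. To see this, expand in Fourier modes $e^{ij\vartheta}$. For $|j|\le1$, solve the ordinary differential equation with zero Cauchy data at $s=0$. The homogeneous solutions for $j=0$ are $1,\ s$ for the first component and $\tanh s,\ s\tanh s-1$ for the second. For $|j|=1$ they are $e^{\pm s}$ and $1/\cosh s,\ \sinh s+s/\cosh s$. So the kernel in the variation of constants formula is $O(e^{|s-s'|})$ for $s'$ between $0$ and $s$, and the weight $\cosh^{3/2}s$ is preserved. For $|j|\ge2$ take the decaying solution. Since
\[
(-\partial_s^2+j^2-2\cosh^{-2}s)\cosh^{3/2}s\ge(j^2-7/2)\cosh^{3/2}s,
\]
the maximum principle bounds it by $C(j^2-7/2)^{-1}\|\phi\|_0\,r^{3/2}$, for either component. These bounds are summable in $j$, and the Schauder estimates give the claim.

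Let $\zeta$ be a cutoff function at scale $r_0$, equal to $1$ for $r\le r_0/2$ and supported in $r\le r_0$. By (\ref{nl}) and (\ref{err2}), for small $r_0$ and $\eps$ the map $w\mapsto-\mathcal G(\zeta(F(w)-Jw))$ is a contraction of the unit ball. Its fixed point satisfies $\|w\|_2\le C\eps^{1/2}$ and solves $F(w)=0$ for $r\le r_0/2$. By elliptic regularity $X$ is smooth, and its two halves converge smoothly to $D_\pm$ away from $P$.

It remains to prove embeddedness. Let $Y$ be the $(z,x)$-part of $X^0$, and let $\tilde w=w_1\partial_t+w_2\nu$. We claim that, for any two points $y,y'$ with $r\le r_0/2$,
\begin{equation}\label{lip}
|\tilde w(y)-\tilde w(y')|\le C\eps^{1/4}|Y(y)-Y(y')|,\qquad Y(y)\neq Y(y')\ \hbox{ if }y\ne y'.
\end{equation}
Suppose first that both points lie in $\{s\ge-2\}$, or both in $\{s\le2\}$. On these parts of $\mathcal C$, intrinsic and extrinsic distances are comparable. The intrinsic gradients of $X^0-\mathcal C$ and $\tilde w$ are $O(r_0)$ and $O(\eps^{1/2})$, so (\ref{lip}) holds. Otherwise we may assume $s>2$ and $s'<-2$. By (\ref{contact}), the $z$-component of $Y(y)-Y(y')$ is at least $4\eps+cr^2-C|x-x'|$. Hence $\eps+r^2+r'^2\le C|Y(y)-Y(y')|$. On the other hand, Young's inequality gives $|\tilde w|\le C\eps^{1/2}r^{3/2}\le C\eps^{1/4}(\eps+r^2)$. This proves the claim.

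By (\ref{lip}), the $(z,x)$-part of $X$ is an embedding. If $t_\pm\equiv0$, then $t=w_1$ has Lipschitz constant $O(\eps^{1/4})$. Finally, patch the two ends to $D_\pm$ across $r_0/8<|x|<r_0/4$. There the two discs are a fixed distance apart, so the surface remains embedded. \cvd

\subsection{Constructing the surfaces}

\begin{theorem}\label{main}
Let $\Sigma$ be a closed embedded marginally trapped surface of genus $g_0$ in any spacetime, and suppose that $W\not\equiv0$ on $\Sigma$. For every $g\ge2g_0$, every neighbourhood of $\Sigma$ contains a closed embedded marginally trapped surface of genus $g$, and this surface is a leaf of a marginally trapped tube. It can be chosen to contain all of $\Sigma$ outside a given open disc on which $W\neq0$.
\end{theorem}
{\it Proof.} Apply Proposition \ref{tube} with a closed disc inside the given one. We obtain $\Sigma_\mu$, $\psi$ and $p_0$. Near $p_0$, flow $\Sigma_\mu$ for time $u$ along a fixed future timelike field, and emit the null geodesics in the direction $\ell$ from the resulting surfaces. This defines functions $u_\mu$ on a fixed neighbourhood of $p_0$, smooth in $\mu$, with $-\nabla u_\mu$ future null. The set $\{u_\mu=0\}$ is the null hypersurface generated by $\Sigma_\mu$.

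Let $\Psi=-\partial_\mu u_\mu|_{\mu=0}$. Differentiating $\langle\nabla u_\mu,\nabla u_\mu\rangle=0$ shows that $\Psi$ is constant along the generators of $\{u_0=0\}$. Differentiating $u_\mu|_{\Sigma_\mu}=0$ shows that $\Psi$ is a positive multiple of $\psi$ on $\Sigma$.

Fix a small $v_0>0$, and let $S=\{\exp(v_0\ell(p)):p\in\Sigma\hbox{ near }p_0\}$. On $S$ we have $u_\mu/\mu\to-\Psi$ in $C^1$. So for a small $\mu\neq0$, which we now fix, $u_\mu|_S$ has a curve of regular zeros. Choose $n=g-2g_0+1$ distinct points $P_1,\dots,P_n$ on it. Each $P_i$ is the endpoint of a future null segment $\gamma_i$ leaving $\Sigma$ along $\ell$, and of another one $\tilde\gamma_i$ leaving $\Sigma_\mu$ along $\ell$. Their directions at $P_i$ are different, because $du_0$ vanishes on $TS$ and $du_\mu$ does not. For small $v_0$ and $\mu$, the function (\ref{sigma}) has no zeros along any of these segments.

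The function $u_\mu$ is nondecreasing along $\gamma_i$, and its derivative at $P_i$ is positive. So $u_\mu<0$ on $\gamma_i\setminus\{P_i\}$. In the same way $u_0<0$ on $\tilde\gamma_i\setminus\{P_i\}$. It follows that the $2n$ segments meet $\Sigma\cup\Sigma_\mu$ only at their initial points. It also follows that their only mutual intersections are $\gamma_i\cap\tilde\gamma_i=\{P_i\}$.

Let $\Pi_i$ be the spacelike plane orthogonal to both segments at $P_i$. Apply Proposition \ref{spike} to each of the $2n$ segments, with these planes. Choose orthonormal coordinates at $P_i$ in which $\gamma_i$ and $\tilde\gamma_i$ point along $\partial_t-\partial_z$ and $\partial_t+\partial_z$. Part (c), applied to $z$ on one spike and to $-z$ on the other, shows that the two spikes have an opposite contact at $P_i$ and do not meet elsewhere in a fixed neighbourhood of it. By (a), the two deformed surfaces have no other intersections when $m$ is small. By (b), $W(P_i)\ne0$ on both.

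Now apply Proposition \ref{neck} at each $P_i$. The result is a closed, connected, embedded marginally trapped surface. It is orientable, since it has a global null normal. Its Euler characteristic is $2(2-2g_0)-2n=2-2g$. All the modifications take place in the prescribed neighbourhood, and on $\Sigma$ they are confined to the given disc. The new surface still has points with $W\neq0$, so Proposition \ref{tube} provides the tube. \cvd

\begin{remark}{\em
A marginally trapped sphere with $W\not\equiv0$ thus has surfaces and tubes of every genus in each of its neighbourhoods. Examples are the spheres $r=2m(v)$ of the Vaidya spacetime with $m'(v)>0$, where $W=2m'/r^2$ for $\ell=\partial_v$. In vacuum, any marginally trapped sphere whose shear is somewhere nonzero will do. The theorem does not apply to sections of a Killing horizon, where $W\equiv0$. Its surfaces are not claimed to be stable or acausal, and its tubes are only constructed near one leaf.
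}\end{remark}

\section{Marginally trapped surfaces and tubes in FLRW spacetimes}\label{s4}

Let $I\times_fM^3$ have metric $-dt^2+f(t)^2g_3$, where $(M^3,g_3)$ is $\mathbb S^3$, $\R^3$ or $\mathbb H^3$, with curvature $k=1,0,-1$. Consider a surface in a slice $t=t_0$ with $f'(t_0)<0$. Let $\kappa_1,\kappa_2$ be its principal curvatures in $g_3$, taken positive on convex surfaces, and let $\nu$ be its outward unit normal in the slice. For $\ell=\partial_t+\nu$, the eigenvalues of $\chi$ are $(f'+\kappa_i)/f$. So the surface is marginally trapped when $\kappa_1+\kappa_2=2|f'(t_0)|$, as in \cite{FHO}. In that case
\[
f^2W=\tfrac12(\kappa_1-\kappa_2)^2+2(f'^2+k-ff'').
\]
A round sphere with this mean curvature exists exactly when $f'^2+k>0$. For $k=1$ there is also the torus at distance $\varrho<\pi/4$ from a great circle, where $\cot2\varrho=|f'|$. For $k=0$ there is a round cylinder. The values of $W$ on the sphere, and on the torus or cylinder, are
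\begin{equation}\label{WST}
W_S=\frac{2(f'^2+k-ff'')}{f^2},\qquad W_T=W_S+\frac{2(f'^2+k)}{f^2}.
\end{equation}
They cannot both vanish.

\subsection{Existence and non-existence}

\begin{theorem}\label{flrw}
Let $I\times_fM^3$ be an FLRW spacetime. If $k=-1$, assume that it is not a part of de Sitter space, that is, that $(f'^2-1)/f^2$ is not a positive constant. The following are equivalent.
\begin{itemize}
\item[(i)] There is a closed immersed marginally trapped surface.
\item[(ii)] There is $t_0\in I$ with $f'(t_0)\neq0$ and $f'(t_0)^2+k>0$.
\item[(iii)] For every $g\ge0$ there are closed embedded marginally trapped surfaces and marginally trapped tubes of genus $g$.
\end{itemize}
\end{theorem}
{\it Proof.} Clearly (iii) implies (i). That (i) implies (ii) is a maximum principle argument of a familiar kind (compare \cite{ACC}). Let $\Sigma$ be closed, with $\vec H$ past-directed. At a minimum of $t$ on $\Sigma$,
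\begin{equation}\label{mint}
0\le\Delta_\Sigma t=-2f'/f+dt(\vec H),\qquad\hbox{and hence}\quad f'<0 .
\end{equation}
This suffices for $k\ge0$. For $k=-1$, let $d$ be the distance in $\mathbb H^3$ from a point outside the projection of $\Sigma$. The function $u=\int dt/f-d$ has null gradient, and its level sets are future light cones. At a minimum of $u$ on $\Sigma$,
\[
0\le\Delta_\Sigma u=-2(f'+\coth d)/f^2+du(\vec H).
\]
Since $du(\vec H)\le0$, we get $f'\le-\coth d<-1$ there.

Now assume (ii), with $f'(t_0)<0$ after time reversal. Concentric round spheres in the slices near $t_0$ settle the case $g=0$. If $W_S(t_0)\neq0$, Theorem \ref{main} gives every genus. Suppose then that $W_S(t_0)=0$.

If $k=1$, the torus has $W\neq0$ by (\ref{WST}). Proposition \ref{tube} gives $g=1$, and Theorem \ref{main} gives all $g\ge2$.

If $k=0$, bend the cylinder into a torus of revolution around a circle of large radius. As the radius grows, the torus converges locally to the cylinder, on which $W\neq0$. Lemma \ref{corr} gives a small rotationally invariant correction, and hence an embedded marginally trapped torus with $W\neq0$. We conclude as for $k=1$.

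If $k=-1$, let $I_0$ be the component of $\{|f'|>1\}$ containing $t_0$. Suppose that $W_S\equiv0$ on $I_0$. Then $(f'^2-1)/f^2$ has zero derivative, so it is a positive constant on $I_0$. Thus $I_0$ has no endpoint in $I$, and $I_0=I$, which is the excluded case. So we can replace $t_0$ by a point of $I_0$ where $W_S\ne0$. \cvd

For $k=0$ and $k=1$, condition (ii) just says that $f$ is not constant. The interval $I$ may be shrunk at will, so the surfaces and tubes exist in arbitrarily thin slabs around every time $t_0$ as in (ii). The only case left undecided is that of de Sitter slabs with $k=-1$.

\subsection{Surfaces in Cauchy hypersurfaces}

In FLRW spacetimes the contacts can be arranged inside a slice, so spikes are not needed. This gives acausal surfaces.

\begin{theorem}\label{cauchy}
Let $f'(t_0)\neq0$ and $f'(t_0)^2+k>0$. Assume that $W_T(t_0)\neq0$ if $k=1$, and that $W_S(t_0)\ne0$ if $k\le0$. For every $g\ge0$ and $\eta>0$ there is a spacelike Cauchy hypersurface $t=t_0+\phi$, with $\|\phi\|_{C^1(M^3)}<\eta$, that contains a closed embedded marginally trapped surface of genus $g$. This surface is a leaf of a marginally trapped tube.
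\end{theorem}
The null energy condition reads $W_S\ge0$. So the assumption on $W_T$ or $W_S$ follows from that condition when $k=1$, which includes de Sitter space, and from its strict form when $k\le0$.

\medskip\noindent
{\it Proof.} Assume $f'(t_0)<0$. The round sphere gives $g=0$. For $k=1$ the torus gives $g=1$. In the remaining cases we first build a configuration with opposite contacts.

Let $k\le0$, and let $\varrho$ be the radius of the marginally trapped spheres. In a totally geodesic plane, take points $a_0,\dots,a_g$ along a geodesic, at consecutive distances $2\varrho$. Complete each pair $a_{j-1},a_j$ to an equilateral triangle by a point $b_j$, on alternate sides of the geodesic. Then $a_j$ is the midpoint of $b_j$ and $b_{j+1}$, so these two points are $4\varrho$ apart. Projection onto the geodesic does not increase distances. Hence all other pairs of points, apart from the $3g$ sides of the triangles, are at least $3\varrho$ apart. The $2g+1$ spheres of radius $\varrho$ about these points therefore have exactly $3g$ contacts. Each satisfies (\ref{contact}), with $t-t_0$ as time coordinate. Joining the spheres at all contacts will give Euler characteristic $2(2g+1)-6g=2-2g$.

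Let $k=1$ and $n=g-1\geq1$. Take two externally tangent circles of radius $\varrho<\pi/4$ in $\mathbb S^2(1/2)$, where $\cot2\varrho=|f'(t_0)|$. Their preimages $T_1,T_2$ under the Hopf map are marginally trapped tori, which touch along one Hopf circle. Use coordinates $(\vartheta,d)$ on $T_1$, where $\vartheta\in\R/2\pi\mathbb Z$ runs along this circle and $d$ is the signed distance to it. Near the circle, the distance from $T_1$ to $T_2$ is at least $cd^2$.

The CMC equation for inward normal graphs $\zeta$ over $T_1$ is analytic and elliptic. By the Cauchy--Kovalevskaya theorem it has solutions $\zeta_\mu$ on a fixed strip $|d|<d_0$, analytic in a small parameter $\mu$, with
\[
\zeta_\mu=\mu(1-\cos n\vartheta),\qquad\partial_d\zeta_\mu=0\qquad\hbox{on }d=0 .
\]
Since $\zeta_0=0$, we have $\zeta_\mu=\mu(1-\cos n\vartheta)+O(\mu d^2)$. For small $\mu>0$ and $d_0$, the signed distance from this graph to $T_2$ is thus at least
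\[
cd^2+\tfrac12\mu(1-\cos n\vartheta)-C\mu d^2 .
\]
So the graph touches $T_2$ at exactly $n$ points, and each contact satisfies (\ref{contact}). Patch it to $T_1$ across $d_0/4<|d|<d_0/2$, where $T_1$ is a fixed distance from $T_2$. The new torus lies in the slice near the contacts and tends smoothly to $T_1$ as $\mu\to0$. Joining it to $T_2$ at the $n$ contacts will give genus $n+1=g$.

In both cases, apply Proposition \ref{neck} at all the contacts. The resulting surface is a graph $t=t_0+\phi$ over an embedded surface in $M^3$. We claim that $\sup|\phi|$ and the Lipschitz constant of $\phi$, for the distance of $M^3$, become arbitrarily small if we take first $\mu$ and then $\eps$ small. For two points near the same contact, this is the last statement of Proposition \ref{neck}. For other pairs, it follows from uniform convergence, and from smooth convergence away from the contacts.

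Extend $\phi$ to a compactly supported Lipschitz function on $M^3$, and smooth the extension without changing it on the surface. We obtain a function with arbitrarily small $C^1$ norm, whose graph is a spacelike Cauchy hypersurface. Proposition \ref{tube} gives the tube. \cvd

\begin{remark}{\em
For $k\le0$ and $g\geq1$, one cannot take $\phi=0$, by Alexandrov's theorem. For $k=1$ that would require embedded CMC surfaces in $\mathbb S^3$ with both genus and mean curvature prescribed. We do not address that problem.
}\end{remark}

\subsection{Surfaces that meet both expanding and collapsing regions}

\begin{corollary}\label{cross}
Let $g\ge1$. The spacetime $I\times_f\mathbb S^3$ contains a closed embedded marginally trapped surface of genus $g$ meeting both $\{f'<0\}$ and $\{f'>0\}$ if and only if there are $t_1<t_2$ with $f'(t_1)<0<f'(t_2)$.
\end{corollary}
{\it Proof.} The condition on $f$ is invariant under time reversal, so suppose that such a surface exists with $\vec H$ past-directed. By (\ref{mint}), $f'<0$ at its earliest time $t_1$. Any time $t_2$ on the surface with $f'(t_2)>0$ is later.

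Conversely, by (\ref{WST}) the slice $t=t_1$ contains a marginally trapped sphere or torus with $W\neq0$. A null geodesic leaving it along $\ell$ reaches the slice $t=t_2$. It is embedded and does not return to the surface, since $t$ increases along it. Proposition \ref{spike} gives a marginally trapped sphere or torus through a point of the slice $t=t_2$. Now apply Theorem \ref{main}, with a small disc in the unmodified part. From the sphere we obtain every genus. The torus itself has genus $1$, and from it we obtain every $g\ge2$. \cvd

\begin{thebibliography}{99}\small
\bibitem{Al} A.D. Alexandrov, A characteristic property of spheres, Ann. Mat. Pura Appl. 58 (1962) 303--315.
\bibitem{ACC} L.J. Al\'{\i}as, V.L. C\'anovas, A.G. Colares, Marginally trapped submanifolds in generalized Robertson--Walker spacetimes, Gen. Relativ. Gravit. 49 (2017).
\bibitem{AC} H. Anciaux, N. Cipriani, Codimension two marginally trapped submanifolds in Robertson--Walker spacetimes, arXiv:1406.5519.
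\bibitem{AG} H. Anciaux, Y. Godoy, Marginally trapped submanifolds in Lorentzian space forms and in the Lorentzian product of a space form by the real line, arXiv:1209.5118.
\bibitem{AMS} L. Andersson, M. Mars, W. Simon, Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes, arXiv:0704.2889.
\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. 36 (1957) 235--249.
\bibitem{BD} I. Ben-Dov, Outer trapped surfaces in Vaidya spacetimes, arXiv:gr-qc/0611057.
\bibitem{BFW} M. Blau, D. Frank, S. Weiss, Fermi coordinates and Penrose limits, arXiv:hep-th/0603109.
\bibitem{BP} A. Butscher, F. Pacard, Doubling constant mean curvature tori in $S^3$, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 5 (2006) 611--638.
\bibitem{Ea} D.M. Eardley, Black hole boundary conditions and coordinate conditions, Phys. Rev. D 57 (1998) 2299.
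\bibitem{FHO} J.L. Flores, S. Haesen, M. Ortega, New examples of marginally trapped surfaces and tubes in warped spacetimes, arXiv:1003.4385.
\bibitem{HHT} L. Heller, S. Heller, M. Traizet, Complete families of embedded high genus CMC surfaces in the 3-sphere (with an appendix by S. Charlton), arXiv:2108.10214.
\bibitem{Ka} N. Kapouleas, Compact constant mean curvature surfaces in Euclidean three-space, J. Differential Geom. 33 (1991) 683--715.
\bibitem{K+} J. Karkowski, P. Mach, E. Malec, N. \'O Murchadha, N. Xie, Toroidal trapped surfaces and isoperimetric inequalities, arXiv:1701.02861.
\bibitem{MX} P. Mach, N. Xie, Toroidal marginally outer trapped surfaces in closed Friedmann--Lema\^{\i}tre--Robertson--Walker spacetimes: stability and isoperimetric inequalities, arXiv:1706.07594.
\bibitem{MRSS} M. Mars, C. Rossdeutscher, W. Simon, R. Steinbauer, Marginally outer trapped tubes in de Sitter spacetime, arXiv:2407.10602.
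\bibitem{MPP} R. Mazzeo, F. Pacard, D. Pollack, Connected sums of constant mean curvature surfaces in Euclidean 3 space, arXiv:math/9905077.
\bibitem{Pe} R. Penrose, Gravitational collapse and space-time singularities, Phys. Rev. Lett. 14 (1965) 57--59.
\bibitem{S+} K.T.B. Sievers et al., Marginally outer trapped tori in black hole spacetimes, arXiv:2312.00769.
\end{thebibliography}
\end{document}
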